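\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\Inc}{\mathsf{Inc}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dv}{div}

\title{Sixth order tangent lines and planes in a fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the lines of a $2$-plane in a smooth hypersurface $X\subset\P^5$ sit inside the scheme of lines with sixth order contact. We deduce that if $X$ has degree $d\ge 6$, then it contains fewer than $187d^3$ planes. The best previous leading constant was $225$. The number of planes not contained in a ruled divisor of $X$ is less than $104d^3$.
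\end{abstract}
\maketitle

\section{Introduction}

We work over $\mathbb C$. Let $X\subset\P^5$ be a smooth hypersurface of degree $d\ge6$, and let $V_6$ be the scheme of pointed lines meeting $X$ to order at least six at the marked point. The pointed lines in a $2$-plane of $X$ form a component of $V_6$, so the degree of $V_6$ bounds the number of planes. Our aim is to show that this count is always wasteful. The reason is the following: {\sl over a general point of a plane, the pencil of lines in the plane meets the rest of $V_6$ in twelve points, counted with multiplicity.} Many planes therefore force the rest of $V_6$ to be large.

\begin{theorem}\label{thm:main}
A smooth hypersurface $X\subset\P^5$ of degree $d\ge6$ contains at most
\[
\tfrac{5039}{27}d^3-\tfrac{2798}{3}d^2+1080d\;<\;187d^3
\]
$2$-planes.
\end{theorem}

Patel, Riedl, Smith and Tseng \cite{PRST} proved the bound $35d^4-150d^3+120d^2$. They noted that the bound $225d^3-1370d^2+1800d$ would follow if $V_6$ had the expected dimension, and Beheshti and Mukhopadhyay \cite{BM} recently proved that it does. We use their theorem. Theorem~\ref{thm:main} improves their bound for every $d\ge10$.

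Most of the constant $187$ is due to {\sl ruled divisors}, that is, threefolds in $X$ covered by lines. Away from them we do much better.

\begin{theorem}\label{thm:unruled}
With $X$ as above, the number of $2$-planes of $X$ which are not contained in a ruled divisor is at most
\[
\tfrac1{10}\left(1037d^3-4744d^2+4320d\right)\;<\;104d^3 .
\]
\end{theorem}

The Fermat hypersurface contains $15d^3$ planes. It is natural to expect that this is the maximum for large $d$, as it is for $d=3$ \cite{DIO}. We do not prove this; see Remark~\ref{rem:sharp}.

Our approach is modelled on the study of lines on surfaces through the remaining components of the flecnodal divisor, as in \cite{BR,RS}. As there, the difficulty lies in the multiple components. Section~\ref{sec:plane} controls them by differentiating along pencils of lines, as in the proof of the Grauert--M\"ulich theorem. Sections~\ref{sec:residual} and~\ref{sec:ruled} bound how often a component of $V_6$ can meet the planes, and Section~\ref{sec:count} adds up the results.

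\section{Deformations of lines in a plane}\label{sec:plane}

Write $\P^5=\P(V)$ and $X=\{F=0\}$. We use the same letter for a linear subvariety and the corresponding subspace of $V$. Since $X$ is smooth, $\gamma=[dF]:\P^5\to\P^{5*}$ is a finite morphism. Let $\Inc$ be the variety of pointed lines $(\ell,x)$ in $\P^5$, and let $\pi(\ell,x)=x$. Let $H$ and $\sigma$ be the pullbacks to $\Inc$ of the hyperplane class and the Pl\"ucker class. Both are nef. In a local frame $x,v$ of $\ell$, put
\[
F(x+tv)=\sum f_kt^k,\qquad N(t)=dF_{x+tv}=\sum n_kt^k .
\]
Modulo its predecessors, $f_k$ is a section of a line bundle of class $dH+k(\sigma-2H)$ \cite[Chapter 11]{3264}. The scheme $V_6$ is defined by $f_0,\dots,f_5$.

\subsection{The Wronskian divisor}

Fix a plane $P\subset X$. Let $\Inc(P)\subset V_6$ be its threefold of pointed lines, and set $A=V/P$. The restriction $g=dF|_P$ takes values in $A^*$ and vanishes nowhere. Consequently:
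\begin{equation}\label{eq:degree}
\begin{minipage}{0.8\textwidth}
\sl On no line of $P$ is $g$ proportional to a nonzero polynomial vector of degree at most $3$.
\end{minipage}
\end{equation}
The normal space of $\Inc(P)$ in $\Inc$ at $(\ell,x)$ is $\Hom(\ell,A)$, the six-dimensional space of $A$-valued polynomials of degree at most one on $\ell$. We call its elements {\sl linear vectors}. The derivative of $F|_\ell$ in the normal directions is
\[
\Phi_\ell:\Hom(\ell,A)\to H^0(\O_\ell(d)),\qquad l\mapsto\langle g,l\rangle .
\]

Choose general affine coordinates $(t,y)$ on $P$, and write lines as $y=a+bt$. Then $(a,b,t)$ are coordinates on $\Inc(P)$. The vector field
\[
Z=\partial_b-t\,\partial_a
\]
is tangent to the fibers of $\pi$. It kills $g$, and it raises degrees in $t$ by at most one. We use the cross product $A\times A\to A^*$. Note that two independent linear vectors with zero cross product span a space $\langle u,tu\rangle$, with $u\in A$ constant.

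\begin{lemma}\label{lem:inj}
For a general line $\ell\subset P$, the map $\Phi_\ell$ is injective.
\end{lemma}

\begin{proof}
Otherwise there is a nonzero linear vector $l$, rational in $(a,b)$, with $\langle g,l\rangle=0$. Then $\langle g,Zl\rangle=0$, so $l\times Zl=0$ by \eqref{eq:degree}. Hence $[l]$ descends to a rational map on $P$ of degree at most one. This gives a syzygy of degree at most one among the components of $g$. But these form a regular sequence of degree $d-1$.
\end{proof}

Taking $5$-jets at $x$ turns $\Phi_\ell$ into a $6\times6$ matrix. Its determinant is a Wronskian, and by Lemma~\ref{lem:inj} it defines a divisor $\Delta_P\subset\Inc(P)$. Near any point of $\Inc(P)\setminus\Delta_P$, the schemes $V_6$ and $\Inc(P)$ agree.

Let $x\in P$ be general, and let $L\subset\Inc(P)$ be the pencil of lines through $x$. Each $z\in L\cap\Delta_P$ is a general point of a component $\Sigma$ of $\Delta_P$ which dominates $P$. In particular $Z$ is transverse to $\Sigma$ at $z$.

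\begin{definition}
The {\sl weight} $m(z)$ is the multiplicity of $\Sigma$ in $\Delta_P$. We call $z$ {\sl jumping} if $\Sigma$ is the preimage of a curve in the dual plane, and {\sl ordinary} otherwise.
\end{definition}

On $L$, the bundle of $5$-jets has degree $0+1+\dots+5=15$, and $\Hom(\ell,A)$ has degree $3$. Therefore
\begin{equation}\label{eq:twelve}
\sum_{z\in L\cap\Delta_P}m(z)=12 .
\end{equation}

\subsection{Ordinary points}

The {\sl order} of a polynomial vector $l$ at $(\ell,x)$ is the order of vanishing of $\langle g,l\rangle|_\ell$ at $x$.

\begin{lemma}\label{lem:ordinary}
At an ordinary point, the linear vectors of order at least $6$ form a one-dimensional space. A generator has order at most $8$. If it has order at least $7$, then every nonzero constant vector has order at most $3$.
\end{lemma}

\begin{proof}
Locally $\Sigma$ is a graph $t=t_0(a,b)$. Since $z$ is general in $\Sigma$, a vector of given degree and order extends to a family of such vectors, analytic in $(a,b)$. Applying $Z$ lowers the order by at most one.

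Let $l,l'$ be two families. Suppose that the degrees and orders of $l$ and $l'$ are given by one of the rows below, where degrees are upper bounds and orders are lower bounds:
\[
\begin{array}{cc|cc}
\deg l&\operatorname{ord} l&\deg l'&\operatorname{ord} l'\\ \hline
0&6&1&5\\ 1&9&2&8\\ 1&6&1&6\\ 1&6&0&4
\end{array}
\]
We claim that $l\times l'=0$. The determinant of three vectors of order at least $k$ vanishes to order at least $k$ at $t_0$. In each row, this forces $\det(l,l',Zl)$ and $\det(l,l',Zl')$ to vanish to an order exceeding their degree, so both are zero. Thus if $l\times l'\ne0$, the map $[l\times l']$ is $Z$-invariant. It agrees with $[g]$ along $\Sigma$, because $(l\times l')\times g$ vanishes there to order at least $4$, while $l\times l'$ has degree at most $3$. So it agrees with $[g]$ everywhere, contradicting \eqref{eq:degree}. This proves the claim.

Next, if $l\neq0$ is a constant or linear vector of order at least $6$, then $l\times Zl\ne0$. Otherwise $[l]$ is $Z$-invariant and is annihilated by $g$ along $\Sigma$, hence everywhere, contrary to Lemma~\ref{lem:inj}. The first two rows, with $l'=Zl$, now show that nonzero constant vectors have order at most $5$, and nonzero linear vectors have order at most $8$.

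By the third row, two independent linear vectors of order at least $6$ would span some $\langle u,tu\rangle$. By the fourth, a linear vector of order at least $7$ would be a linear polynomial times any nonzero constant vector $u$ of order at least $4$. In both cases $u$ would have order at least $6$, which is impossible.
\end{proof}

\subsection{Jumping points}

\begin{lemma}\label{lem:jumping}
Let $z$ be a jumping point, and let $I$ be the ideal of $\Inc(P)$ in $\O_{\Inc,z}$. Then $m(z)\le4$, and every $f_j$ lies in $I^2+(f_0,\dots,f_5)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the preimage of the curve $C$. Take local coordinates $(\epsilon,c)$ on the dual plane with $C=\{\epsilon=0\}$. Near a general point of $C$ there is a frame $l_1,\dots,l_6$ of linear vectors with
\[
\langle g,l_i\rangle=\epsilon^{k_i}\psi_i,
\]
where the polynomials $\psi_i$ remain independent on $C$. Their Wronskian does not vanish at $z$, so $m(z)=\sum k_i$. For the same reason, near $z$ each Taylor coefficient of $\Phi$ is a combination of the first six, with regular coefficients. This is the assertion about $f_j$.

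By \eqref{eq:degree}, for $\ell\in C$ any two elements of $\ker\Phi_\ell$ have zero cross product. So this kernel is either one-dimensional or of the form $\langle u,tu\rangle$.

Let $l=l_i$, with $k=k_i\ge2$. Then $(l\times Zl)\times g=O(\epsilon^{k-1})$. Applying \eqref{eq:degree} to the leading coefficient in $\epsilon$ gives
\begin{equation}\label{eq:cross}
l\times Zl=O(\epsilon^{k-1}).
\end{equation}
Let $\bar l$ be the $A$-valued function on a neighborhood of $x$ in $P$ which agrees with $l$ on $\Sigma$. It satisfies $\langle g,\bar l\rangle=0$. Let $\theta$ be the ratio of two general linear forms evaluated on $l$, and let $\bar\theta$ be the same ratio for $\bar l$. By \eqref{eq:cross} we have $Z\theta=O(\epsilon^{k-1})$, so $\theta=\bar\theta+O(\epsilon^k)$.

The numerator of the Schwarzian derivative,
\[
S(\theta)=2\theta_t\theta_{ttt}-3\theta_{tt}^2,
\]
vanishes exactly on functions which are constant or fractional linear in $t$. Thus $S(\theta)=0$, and $S(\bar\theta)=O(\epsilon^k)$. On the other hand $S(\bar\theta)\ne0$, since otherwise $[\bar l]$ has degree at most one on all nearby lines, contrary to Lemma~\ref{lem:inj}. On each fiber of $\pi$, the function $S(\bar\theta)$ is a polynomial of degree at most $4$ in $b$. Hence $k\le4$. This settles the case of a one-dimensional kernel.

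Now let the kernel be $\langle u,tu\rangle$, with $u=u(c)$. Then $\theta_t=O(\epsilon)$, so $S(\bar\theta)=O(\epsilon^{k+1})$ and $k\le3$. The derivative $u'$ is independent of $u$, since $g(P)$ is not contained in a line. Write $l=\lambda(t)u+\epsilon\,l^{(1)}+\cdots$. Along $C$ we have $Z=\alpha(t)\partial_\epsilon+\beta(t)\partial_c$, where $\alpha,\beta$ are independent linear forms on $\ell$. Then \eqref{eq:cross} gives
\[
\alpha\,l^{(1)}+\beta\lambda\,u'\equiv0\pmod u ,
\]
so $\lambda$ is proportional to $\alpha$. Thus at most one of the two positive $k_i$ exceeds $1$, and $m(z)\le 3+1$.
\end{proof}

\section{The residual components}\label{sec:residual}

We will use two known results. First, $X$ contains finitely many planes \cite[Appendix]{BHB}. Second, $V_6$ has pure dimension $3$ \cite[Theorem 1.2]{BM}, so it is a local complete intersection. It follows that the multiplicity $\mu_W$ of a component $W$ is the length of a transverse slice of $V_6$ at a general point of $W$.

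\subsection{Shares}

Fix a general $3$-plane $\Lambda\subset\P^5$, and put $\Gamma_W=W\cap\pi^{-1}(\Lambda)$. By Kleiman's theorem this is a reduced curve, possibly empty, and each of its components contains general points of $W$. The curve $V_6\cap\pi^{-1}(\Lambda)$ has cycle $\sum\mu_W\Gamma_W$. For $W=\Inc(P)$ we have $\mu_W=1$, and $\Gamma_W$ is the pencil $L_P$ of lines in $P$ through the general point $P\cap\Lambda$. These pencils are disjoint.

Call the other components of $V_6$ {\sl residual}. If a residual component $W$ contains a point $z\in L_P$, then $z\in\Delta_P$ and $W$ contains the surface $\Sigma$ through $z$. In particular $P\subset\pi(W)$.

\begin{definition}
A {\sl crossing} of a residual component $W$ is a branch $\beta$ of $\Gamma_W$ at a point $z$ of some $L_P$. Let $o(\beta)$ be the least order on $\beta$ of a function vanishing on $L_P$. The {\sl share} of $W$ is the sum over its crossings
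\[
\sh(W)=\sum_\beta\min\{m(z),\,\mu_W\,o(\beta)\}.
\]
\end{definition}

\begin{lemma}\label{lem:link}
Let $\mathcal P$ be any set of planes in $X$. Then $12\,\#\mathcal P\le\sum\sh(W)$, where $W$ runs over the residual components meeting $L_P$ for some $P\in\mathcal P$.
\end{lemma}

\begin{proof}
By \eqref{eq:twelve}, it is enough to show that $m(z)\le\sum\mu_W\,o(\beta)$, summed over all crossings at a point $z\in L_P\cap\Delta_P$. In the smooth sevenfold $\pi^{-1}(\Lambda)$, let $J=(y_0,\dots,y_5)$ be the ideal of $L_P$ at $z$, and write $f_i=\sum a_{ik}y_k$. Then $\det(a_{ik})$ vanishes to order $m(z)$ on $L_P$. By linkage \cite{PS}, the ideal $(f_0,\dots,f_5,\det(a_{ik}))$ defines a Cohen--Macaulay curve $Y$, whose cycle is the residual part of $\sum\mu_W\Gamma_W$. For general $y\in J$ we get
\[
m(z)=\operatorname{length}(\O_{Y,z}/J)\le\operatorname{length}(\O_{Y,z}/y)=\sum\mu_W\,o(\beta).\qedhere
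\]
\end{proof}

Suppose that a line bundle of class $D$ on $W$ has a nonzero section given locally by functions vanishing on every $\Inc(P)$. Counting its zeros on $\Gamma_W$ gives
\begin{equation}\label{eq:test}
\sh(W)\le\mu_W\,D\cdot\Gamma_W .
\end{equation}
We now list the sections we need. Let $j\in\{6,7,\dots,\infty\}$ be the contact order at a general point of $W$. On $V_6$ the covectors $n_0,\dots,n_4$ kill $\ell$, so they are linear forms on the four-dimensional space $Q=V/\ell$. Put
\[
R=n_0\wedge n_1\wedge n_2\wedge n_3,\qquad w=n_0\wedge n_1\wedge n_2 .
\]
Modulo its predecessors, $n_k$ is a section of $Q^*$ twisted by $(d-1)H+k(\sigma-2H)$, and $c_1(Q)=\sigma$. So $w$ is a section of $Q$ twisted by $(3d-9)H+2\sigma$. Write
\[
\Hess_{x+tv}(w,w)=q_0+q_1t+O(t^2),
\]
where $\Hess$ is the Hessian form of $F$. Since $\langle N,w\rangle=O(t^3)$, the terms $q_0,q_1$ do not depend on the lift of $w$ to $V$. On $\Inc(P)$ all the $n_k$ kill $P$, so $w\in P/\ell$ and $R=q_0=q_1=0$. Hence \eqref{eq:test} applies to each of the following, whenever it is nonzero on $W$:
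\begin{equation}\label{eq:table}
\begin{array}{l|l}
\text{section}&\text{class}\\ \hline
f_j\ \ (\text{if }j<\infty)&(d-2j)H+j\sigma\\
R&(4d-16)H+5\sigma\\
q_0&(7d-20)H+4\sigma\\
q_1\ \ (\text{if }q_0|_W=0)&(7d-22)H+5\sigma
\end{array}
\end{equation}

\begin{lemma}\label{lem:vertical}
If $W$ is residual and $\dim\pi(W)\le2$, then $\sh(W)\le\mu_W\,\sigma\cdot\Gamma_W$.
\end{lemma}

\begin{proof}
If $W$ has a crossing, then $\pi(W)$ is a plane $P$. So $\Gamma_W$ lies in the fiber $\P^4$ of $\pi$ containing $L_P$. Intersect it with a general hyperplane through $L_P$.
\end{proof}

\subsection{Components of finite contact order}

\begin{proposition}\label{prop:finite}
Let $W$ be a component with $\dim\pi(W)=3$ and $j<\infty$. Then
\[
\sh(W)\le\mu_W\,(dH+8\sigma)\cdot\Gamma_W
\quad\text{and}\quad
\sh(W)\le\mu_W\,\big((7d-20)H+6\sigma\big)\cdot\Gamma_W .
\]
\end{proposition}

\begin{proof}
Write $\mu=\mu_W$. Sliding $x$ along $\ell$ from a general point of $W$ gives a curve which is not tangent to $W$ and meets $V_6$ with length $j-5$. So $j\le\mu+5$.

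Suppose first that all crossings are at jumping points. By Lemma~\ref{lem:jumping}, they have weight at most $4$, and $f_j$ vanishes to order at least $2o(\beta)$ on each crossing $\beta$. Thus
\[
\sh(W)\le\tfrac12\min\{4,\mu\}\,\big((d-2j)H+j\sigma\big)\cdot\Gamma_W\le\mu\,(dH+\tfrac92\sigma)\cdot\Gamma_W ,
\]
which gives both inequalities.

Now suppose $W$ contains an ordinary point $z\in L_P$. The functions $f_0,\dots,f_{j-1}$ vanish on $W$, so they do not generate the ideal of $\Inc(P)$ at $z$. Hence some nonzero linear vector has order at least $j$ at $z$. Lemma~\ref{lem:ordinary} gives $j\le8$. The section $f_j$ then proves the first inequality, and also the second if $j=6$. It remains to show that if $j\ge7$, then one of $R,q_0,q_1$ is nonzero on $W$.

At points of $W$, consider
\[
K=\{s\in\Hom(\ell,Q):\langle N,s\rangle=O(t^6)\}.
\]
At $z$ this space has dimension $2+1$, by Lemma~\ref{lem:ordinary}. So at a general point it has dimension at most $3$. The tangent space of $W$ at a general point injects into $\Hom(\ell,Q)$. Differentiating $F(x+tv)=O(t^j)$ shows that its elements satisfy
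\begin{equation}\label{eq:tangent}
\langle N,s\rangle=O(t^{j-1}).
\end{equation}
Hence this tangent space is $K$. The lines of $W$ sweep out an irreducible variety which contains $\pi(W)$ and is not contained in $X$, and so has dimension $4$. Therefore
\begin{equation}\label{eq:sweep}
\dim\{s(t):s\in K\}=3\quad\text{for general }t .
\end{equation}

\emph{Case 1: evaluation at $t=0$ is injective on $K$.} The wedge $\nu$ of a basis of $K$ is a $Q^*$-valued polynomial of degree at most $3$ with $\nu(0)\neq0$. Modulo $t^6$, it equals $N$ up to a unit. If $R=0$, some nonzero $u\in Q$ has $\langle N,u\rangle=O(t^4)$. Then $\langle\nu,u\rangle=0$, so $tu\in K$, a contradiction. Thus $R\ne0$.

\emph{Case 2: $tu\in K$ for some nonzero $u\in Q$.} By \eqref{eq:sweep} we have $u\notin K$, so $\langle N,u\rangle$ has order exactly $5$. Then \eqref{eq:tangent} gives $j=7$.

We claim that $n_0,n_1,n_2$ are independent. The first two are independent at $z$, where $g$ is \'etale, and hence in general. If the claim fails, some nonzero $u_2\in Q/u$ has $\langle N,u_2\rangle=O(t^3)$. Complete $tu$ to a basis $tu,s_1,s_2$ of $K$, and form $\nu=s_1\times s_2$ in $Q/u$. This is nonzero by \eqref{eq:sweep}, it has degree at most $2$, and $N\times\nu=O(t^5)$. The polynomial $\langle\nu,u_2\rangle=\det(s_1,s_2,u_2)$ is $O(t^3)$, so it is zero. Also $t^2\nmid\nu$, since $n_0,n_1$ are independent. It follows that $\langle N,u_2\rangle=O(t^4)$. So $n_0,\dots,n_3$ span a space of dimension at most two on all of $W$. At $z$ this gives a constant vector of order at least $4$, along with the linear vector of order at least $7$. This contradicts Lemma~\ref{lem:ordinary} and proves the claim. In particular, $w$ is a nonzero multiple of $u$.

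Take an integral curve of the line field $tu$ on $W$. Since $\pi|_W$ is generically an immersion, it projects to a nonconstant curve $x(\tau)$ in $X$. The tangent line of this curve is $\ell$, and we may take $v=x'$ and $u=x''$. Applying $\partial_\tau-\partial_t$ to $\langle dF_{x+tx'},x''\rangle=O(t^5)$ gives
\[
t\,\Hess_{x+tx'}(x'',x'')+\langle N,x'''\rangle=O(t^4).
\]
If $q_0=q_1=0$ on $W$, then $n_0,n_1,n_2$ kill $x'''$, so $x'''\in\langle x,x',x''\rangle$. The curve then spans a plane, and this plane is not in $X$ because $j<\infty$. If the plane section of $X$ has multiplicity $e$ along the curve, a general tangent line has contact order $2e$. This is impossible, as $j=7$.
\end{proof}

\section{Ruled divisors}\label{sec:ruled}

This section treats the remaining components. Those with a degenerate Gauss map are sorted by their foci, following the classical theory; see \cite{MT}.

\begin{proposition}\label{prop:ruled}
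Let $W$ be a component with $\dim\pi(W)=3$ and $j=\infty$. Then
\[
\sh(W)\le\mu_W\,\big((\tfrac{22}3d-18)H+6\sigma\big)\cdot\Gamma_W .
\]
\end{proposition}

Such a $W$ is the universal line over a surface $T$ of lines in $X$. Tangent vectors to $T$ at $\ell$ are elements $s\in\Hom(\ell,Q)$ with $\langle N,s\rangle=0$. For general $\ell\in T$, let $\rho$ be the dimension of the span of the $N(t)$ in $Q^*$. Since $\gamma$ is finite, $\rho\in\{2,3,4\}$. At a general point of $W$, the covectors $n_0,\dots,n_{\rho-1}$ are independent.

\subsection{The cases $\rho=4$ and $\rho=3$}

If $\rho=4$, then $R\ne0$, and \eqref{eq:test} proves the proposition.

If $\rho=3$, then $w$ spans the common kernel of the $N(t)$, and we may rescale it to depend only on $\ell$. It suffices to show $q_0\ne0$. Two solutions of $\langle N,s\rangle=0$ in $\Hom(\ell,Q/w)$ have zero cross product, because $N$ has degree $d-1$ and no zeros. They are then dependent, because $N$ kills no constant vector of $Q/w$. So $T$ has a local vector field of the form $\lambda(t)w$ with $\lambda\neq0$. Differentiating $\langle N,w\rangle=0$ along it gives
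\[
\lambda(t)\Hess_{x+tv}(w,w)+\langle N,w'\rangle=0 .
\]
If $q_0=0$ on $W$, then $w'\in\ell+\langle w\rangle$. The plane $\ell+\langle w\rangle$ is then constant along each integral curve, and is swept out by its lines. So the threefold $\pi(W)$ is covered by planes of $X$, which contradicts their finiteness.

\subsection{The case $\rho=2$}

Now $\gamma$ maps every line $\ell\in T$ onto a line $\ell^*=\Pi^\perp$, where $\ell\subset\Pi\subset V$ and $\dim\Pi=4$. The map $\varphi=\gamma|_\ell$ has degree $d-1$. Put $E=\Pi/\ell$. For $p\in\ell$, the form $\Hess_p$ induces a symmetric form $h_p:E\to E^*$.

The solutions of $\langle N,s\rangle=0$ are the elements of $\Hom(\ell,E)$. So $V_6$ has embedding dimension at least $5$ along $W$. A transverse slice is then a complete intersection of embedding dimension at least $2$, and $\mu_W\ge4$. At a crossing some constant vector has infinite order, so all crossings are jumping by Lemma~\ref{lem:ordinary}. Hence
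\begin{equation}\label{eq:four}
\sh(W)\le4\cdot\#\{\text{crossings of }W\}.
\end{equation}

\begin{lemma}\label{lem:square}
If $\ell$ is the line of a crossing, then $\det h\neq0$ on $\ell$, and
$\dv(\det h)=\varphi^*\varphi_*(2x_0)-2x_0$ for some $x_0\in\ell$.
\end{lemma}

\begin{proof}
Use the notation $C$, $u$ from the proof of Lemma~\ref{lem:jumping}, and let $e$ span $P/\ell$. Then $E=\langle e,u\rangle$ and $h_p(e,e)=0$, so $\det h_p=-h_p(e,u)^2$. Differentiating $\langle g,u\rangle|_\ell=0$ along $C$ gives
\[
\lambda_0(p)\,h_p(e,u)=-\langle g(p),u'\rangle
\]
for a nonzero linear form $\lambda_0$. The right side is nonzero and cuts out a fiber of $\varphi$. Let $x_0$ be the zero of $\lambda_0$.
\end{proof}

Let $\ell\in T$ be general. For $p\in\ell$, let $M_p:T_\ell T\to E$ be the derivative of $p$ modulo $\ell$. For $y\in\ell^*$, let $M^*_y:T_\ell T\to\ell^\perp/\Pi^\perp=E^*$ be the derivative of $y$ modulo $\ell^*$. These maps are linear in $p$ and $y$ respectively. The chain rule gives
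\begin{equation}\label{eq:chain}
h_pM_p=M^*_{dF_p}.
\end{equation}
Since $\dim\pi(W)=3$, the quadratic form $p\mapsto\det M_p$ is nonzero. Its roots $x_1,x_2$ are the {\sl foci}. We may assume that $W$ has a crossing, so that $\det h\ne0$.

\begin{lemma}\label{lem:distinct}
If $x_1\ne x_2$, then $\sh(W)\le6\mu_W\,\sigma\cdot\Gamma_W$.
\end{lemma}

\begin{proof}
The kernels of $M_{x_1}$ and $M_{x_2}$ are distinct lines. By \eqref{eq:chain}, $M_y^*$ kills the $i$-th one when $y=\varphi(x_i)$. So $\det M^*$ has divisor $\varphi_*D$, where $D=x_1+x_2$, and
\begin{equation}\label{eq:foci}
\dv(\det h)=\varphi^*\varphi_*D-D .
\end{equation}

Let $\Gamma$ be the normalization of a component of $\Gamma_W$, and put $r=\sigma\cdot\Gamma$. The lines $\ell$ and $\ell^*$ form ruled surfaces over $\Gamma$, with hyperplane classes $\eta$ and $\eta^*$. The maps $\varphi$ form a finite morphism of degree $d-1$ between them. We have $\eta^2=r$ and $\varphi^*\eta^*=(d-1)\eta$. Hence $(\eta^*)^2=(d-1)r$, and $\deg E=-(d-2)r$. So $\det h$ has numerical class $2(d-2)(\eta+r\mathfrak f)$, where $\mathfrak f$ is a fiber.

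Let $D\equiv2\eta+k\mathfrak f$ now denote the closure of the foci. On the surface, \eqref{eq:foci} holds after adding an effective sum of fibers to the right side. Since $\varphi^*\varphi_*$ multiplies numerical classes by $d-1$, we get $k\le2r$. The discriminant of $D$ over $\Gamma$ is therefore a nonzero section of degree $2k+2r\le6r$.

At a crossing $\det h\neq0$, so \eqref{eq:foci} holds on that fiber. By Lemma~\ref{lem:square}, the divisor $\delta=D|_\ell-2x_0$ satisfies $\delta=\varphi^*\varphi_*\delta$. The positive part of $\delta$ has degree at most $2<d-1$, so $\delta=0$. Thus the discriminant vanishes at each crossing. Now use \eqref{eq:four} and $\mu_W\ge4$.
\end{proof}

\begin{lemma}\label{lem:double}
If $x_1=x_2$, then all lines of $T$ pass through one point.
\end{lemma}

\begin{proof}
Suppose $M_{x_1}=0$. Then $x_1$ moves only in the direction of $\ell$. If $x_1$ were nonconstant, $T$ would consist of the tangent lines of a curve. Since $\dim T=2$, the point $x_1$ is constant.

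Suppose instead that $M_{x_1}\neq0$. Write $p=x_1+tv$ and $y=dF_p$, and identify $T_\ell T$ with $E$ by $M_v$. Then $M_{x_1}$ is nilpotent, so in a suitable basis
\[
M_pe_1=te_1,\qquad M_pe_2=e_1+te_2 .
\]
By \eqref{eq:chain} and the symmetry of $h_p$,
\[
h_p(e_1,e_1)=\langle M^*_ye_2,e_1\rangle-\langle M^*_ye_1,e_2\rangle,
\qquad
t\,h_p(e_1,e_1)=\langle M^*_ye_1,e_1\rangle .
\]
Both right sides belong to the pencil defining $\varphi$. Since $\deg\varphi>1$, both vanish. The vanishing of the second says that the derivative $e_1'$ of $e_1$ in the direction $e_1$ lies in $\Pi$. Write $e_1'\equiv\tau e_2$ modulo $\ell+\langle e_1\rangle$. We have $\tau\ne0$, since otherwise $\pi(W)$ is covered by planes, as in the case $\rho=3$.

Differentiate the identity $\Hess_p(e_1,e_1)=0$, valid for all $p\in\ell$, in the direction $e_1$ at $p=x_1$. Since $x_1'\in\ell$, we obtain $2\tau\,h_{x_1}(e_1,e_2)=0$. So $h_{x_1}$ kills $e_1$, and \eqref{eq:chain} gives $M^*_{\gamma(x_1)}=0$. The lines $\ell^*$ form a two-dimensional family, because $\gamma$ is finite. By the first paragraph $\gamma(x_1)$ is constant. Then $x_1$ is constant, which contradicts $M_{x_1}\ne0$.
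\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:ruled}]
It remains to treat the case where $\pi(W)$ is a cone, with vertex $p$. The section of $X$ by its tangent hyperplane at $p$ has isolated singularities. So it is integral, it equals $\pi(W)$, and its base is a smooth surface $\{G=0\}\subset\P^3$ of degree $d$. Thus $W$ and $\Gamma_W$ are smooth, and $H\cdot\Gamma_W=d$.

If $W$ meets $L_P$, then $P$ is the cone over a line of this surface, and $P$ gives exactly one crossing. By \cite{BR}, a smooth complex surface of degree $d\ge3$ in $\P^3$ contains at most $11d^2-30d+18$ lines. So \eqref{eq:four} gives
\[
\sh(W)\le4(11d^2-30d+18)\le6\left(\tfrac{22}3d-18\right)d .
\]

Finally we check that $\mu_W\ge6$. Fix a general point $x$ of the cone, lying over the point $y$ of the surface. Consider the lines through $x$ with direction $p+a$, where $a$ ranges over the two-dimensional tangent space of the surface at $y$. They form a smooth surface in a fiber of $\pi$, with no tangent direction in common with $W$. On it $F(x+tv)=G(y+ta)$. So $V_6$ is cut out there by binary forms in $a$ of degrees $2,3,4,5$, and has length at least $1+2+2+1=6$.
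\end{proof}

\section{Counting the planes}\label{sec:count}

As in \cite{PRST}, the class of $V_6$ is $\prod_{k=0}^5\big((d-2k)H+k\sigma\big)$, which equals
\[
dH\big(120\sigma^5+(274d-1200)H\sigma^4+(225d^2-2192d+4800)H^2\sigma^3+\cdots\big).
\]
On $\Inc$ we have $H^6=0$, $H^5\sigma^4=1$, $H^4\sigma^5=4$ and $H^3\sigma^6=9$. Let $N$ now denote the number of planes in $X$. Each $L_P$ has $H\cdot L_P=0$ and $\sigma\cdot L_P=1$. Summing over the residual components therefore gives
\begin{equation}\label{eq:totals}
\begin{aligned}
\sum\mu_W\,H\cdot\Gamma_W&=274d^2-720d,\\
\sum\mu_W\,\sigma\cdot\Gamma_W&=225d^3-1096d^2+1080d-N .
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:vertical} and Proposition~\ref{prop:finite}, the inequality of Proposition~\ref{prop:ruled} holds for every residual component. Lemma~\ref{lem:link} and \eqref{eq:totals} give
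\[
12N\le\left(\tfrac{22}3d-18\right)(274d^2-720d)+6\,(225d^3-1096d^2+1080d-N).
\]
That is, $18N\le\frac{10078}3d^3-16788d^2+19440d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unruled}]
Apply Lemma~\ref{lem:link} to the $N_0$ planes which lie in no ruled divisor. The components of Section~\ref{sec:ruled} do not meet their pencils. Lemma~\ref{lem:vertical} and the first inequality of Proposition~\ref{prop:finite} give
\[
12N_0\le d\,(274d^2-720d)+8\,(225d^3-1096d^2+1080d-N_0).
\]
That is, $20N_0\le2074d^3-9488d^2+8640d$.
\end{proof}

\begin{remark}\label{rem:sharp}
We do not know whether $15d^3$ is the maximum for all large $d$. It is not the maximum for every $d$, as one sees by adapting the icosahedral surface of \cite{BS}. Let $\phi=xy(x^{10}+11x^5y^5-y^{10})$, and let $X$ be defined by
\[
\phi(x_0,x_1)+\phi(x_2,x_3)+\phi(x_4,x_5)=0 .
\]
There are $720$ linear maps carrying $\phi$ to $-\phi$. Joining the graph of such a map between two summands to a root of the third gives $3\cdot12\cdot720$ planes. Joining one root of each summand gives $12^3$ more. The total is $16\cdot12^3$.
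\end{remark}

\end{document}
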